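\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PD}{\overline{\Delta}}
\newcommand{\RD}{\Delta^{\circ}}

\begin{document}

\title{A short proof of standardization for proper costratifying systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendoza, Platzeck and Verdecchia proved that the modules filtered by a proper costratifying system form a category equivalent to that of the modules with a proper standard filtration over an algebra whose opposite is standardly stratified. We give a short proof of all parts of their theorem, for arbitrary artin algebras. It rests on the snake lemma and a count of lengths, and assumes no result on stratified algebras.
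\end{abstract}

\maketitle

\section*{Introduction.}

Dlab and Ringel showed in \cite{DR} that a family of objects with the Hom and Ext vanishing properties of standard modules can be realized as the standard modules of a quasi-hereditary algebra. Erdmann and S\'aenz \cite{ES} carried this over to standardly stratified algebras by means of stratifying systems. Over such algebras the standard modules have companions, the proper standard modules of Dlab \cite{Dlab}. The systems suited to these are the proper costratifying systems $(\Psi,\Q,\leq)$ of Mendoza, Platzeck and Verdecchia. Their main result \cite[Theorem 4.3]{MPV} identifies the $\Psi$-filtered modules with the modules filtered by proper standard modules over $\Gamma=\End_\Lambda(Q)^{op}$, where $Q$ is the sum of the modules in $\Q$, and shows that $\Gamma^{op}$ is standardly stratified. Adachi and Tsukamoto \cite{AT} later obtained an equivalence of this kind for mixed stratifying systems in extriangulated categories.

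The proof in \cite{MPV} has three parts. The equivalence comes from the categories $C^M_n$ of Platzeck and Pratti \cite{PP}, through relative presentations of all filtered modules and a lifting of extensions. The image of $\Psi(i)$ is found by using filtration multiplicities, a rearrangement of filtrations, a lemma on kernels adapted from \cite{AHLU}, and minimal approximations. The remaining assertions are deduced from theorems quoted from \cite{Dlab} and \cite{AHLU}.

In this note each part is replaced by a direct argument. For the equivalence, the kernel and the cokernel of the counit are half exact, so the defining sequences of the system suffice to show that both vanish. For the image of $\Psi(i)$, we look at the first term of an arbitrary filtration on which a given map is non-zero. This needs no multiplicities, rearrangement or approximations, and no information on the kernel of the map. Finally, one inequality between lengths yields what was quoted from \cite{Dlab} and \cite{AHLU}.

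The ingredients have precedents. The invertibility of the counit and the vanishing of $\Tor_1$ are also central in \cite[Section 2]{MPV}, and our way of checking them is of a kind familiar from tilting theory. Lemma \ref{first} is a weak form of \cite[Lemma 3.11]{MPV}, proved by the device used in Ringel's simplification \cite{R}. Lemma \ref{length} is a variant of the dimension criterion for good filtrations (compare \cite{Fr}). Proposition \ref{known} is known in substance \cite{Dlab,ADL,AHLU}, and so is the idea of comparing the two sides of a stratified algebra by counting dimensions. What we offer is the shorter route to the theorem.

Section 1 fixes notation. Section 2 contains the general results on filtered modules. In Section 3 we compute the image of a proper costratifying system, and in Section 4 we state and prove the theorem.

\section{Preliminaries.}

Algebras are artin algebras over a commutative artinian ring $R$. Modules are finitely generated, and are left modules unless we say otherwise. We write $|X|$ for the length of $X$ over $R$, and $\add(M)$ for the class of direct summands of finite sums of copies of $M$.

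For a class $\C$ of modules, $\F(\C)$ is the full subcategory of modules having a finite filtration whose factors are isomorphic to members of $\C$. It is closed under extensions. An additive functor on $\F(\C)$ is \emph{half exact} if it takes short exact sequences with terms in $\F(\C)$ to sequences which are exact in the middle. Induction on the length of a filtration gives the principle
\begin{equation}\tag{$*$}\label{dev}
\text{a half exact functor which vanishes on $\C$ vanishes on $\F(\C)$.}
\end{equation}
We write ${}^{\perp_1}\C$ for the class of modules $X$ with $\Ext^1(X,C)=0$ for all $C\in\C$. A class is \emph{resolving} if it contains the projective modules and is closed under extensions and kernels of epimorphisms.

Let $\Gamma$ be a basic algebra with radical $N$, and let $e_1,\dots,e_t$ be primitive orthogonal idempotents with sum $1$. The ideals
\[
J_i=\Gamma(e_1+\dots+e_i)\Gamma,\qquad 0=J_0\subseteq J_1\subseteq\dots\subseteq J_t=\Gamma,
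\]
are idempotent, and $J_iY$ is the trace of $\bigoplus_{j\leq i}\Gamma e_j$ in a module $Y$. We use the order $\leq^{op}$ opposite to the natural one. For this order, the \emph{proper standard $\Gamma$-modules} and the \emph{standard $\Gamma^{op}$-modules}, the latter viewed as right $\Gamma$-modules, are
\[
\PD(i)=\Gamma e_i/J_iNe_i\qquad\text{and}\qquad \RD(i)=e_i\Gamma/e_iJ_{i-1}.
\]
The pair $(\Gamma^{op},\leq^{op})$ is \emph{standardly stratified} if all projective right $\Gamma$-modules lie in $\F(\RD)$.

Let $d_i$ be the $R$-length of the division ring $e_i\Gamma e_i/e_iNe_i$. As $\Gamma$ is basic, $e_j\Gamma e_i\subseteq N$ for $j\neq i$. Hence $\RD(i)\neq0$, and
\begin{equation}\label{basic}
J_{i-1}\PD(i)=0,\qquad e_i\PD(i)=e_i\Gamma e_i/e_iNe_i .
\end{equation}

\section{Filtered modules, adjunction and length.}

We begin with the equivalence, in a form which does not involve an order.

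\begin{proposition}\label{equiv}
Let $\C$ be a class of $\Lambda$-modules and let $M\in{}^{\perp_1}\C$. Suppose that each $C\in\C$ admits an exact sequence
\begin{equation}\label{pres}
0\to Z\to M_0\to C\to0\qquad\text{with } M_0\in\add(M),\ Z\in\F(\C).
\end{equation}
Put $\Gamma=\End_\Lambda(M)^{op}$. Then $F=\Hom_\Lambda(M,-)$ and $G=M\otimes_\Gamma-$ restrict to mutually quasi-inverse exact equivalences between $\F(\C)$ and $\F(F\C)$.
\end{proposition}

\begin{proof}
By \eqref{dev}, $\Ext^1_\Lambda(M,-)$ vanishes on $\F(\C)$. So $F$ is exact on $\F(\C)$ and maps it into $\F(F\C)$. Let $\epsilon:GF\to1$ be the counit. It is invertible at $M$, hence on $\add(M)$. A short exact sequence in $\F(\C)$ gives a commutative diagram with exact rows
\[
\begin{CD}
@. GFX' @>>> GFX @>>> GFX'' @>>> 0\\
@. @V{\epsilon_{X'}}VV @V{\epsilon_X}VV @V{\epsilon_{X''}}VV\\
0 @>>> X' @>>> X @>>> X'' @>>> 0.
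\end{CD}
\]
By the snake lemma, $\Ker\epsilon$ and $\Cok\epsilon$ are half exact on $\F(\C)$. For the sequence \eqref{pres}, the same lemma gives
\[
\Cok\epsilon_C=0\qquad\text{and}\qquad\Ker\epsilon_C\simeq\Cok\epsilon_Z .
\]
Applying \eqref{dev} first to $\Cok\epsilon$ and then to $\Ker\epsilon$, we see that $\epsilon$ is invertible on $\F(\C)$.

Since $FM_0$ is projective, $\Tor_1^\Gamma(M,FC)$ is the kernel of $GFZ\to GFM_0$, and $\epsilon$ identifies this map with the monomorphism $Z\to M_0$. By \eqref{dev}, $\Tor^\Gamma_1(M,-)$ vanishes on $\F(F\C)$. So $G$ is exact on $\F(F\C)$, and maps it into $\F(\C)$ because $GFC\simeq C$. The unit $\eta:1\to FG$ is invertible at each $FC$, since $F(\epsilon_C)\eta_{FC}=1$. As $FG$ is exact on $\F(F\C)$, the five lemma and induction show that $\eta$ is invertible on all of $\F(F\C)$.
\end{proof}

In the rest of this section $\Gamma$ is any basic algebra, with the notation of Section 1. For a $\Gamma$-module $Y$, let $m_i(Y)$ be the length of $e_i(Y/J_{i-1}Y)\simeq\RD(i)\otimes_\Gamma Y$ over the local ring $e_i\Gamma e_i$. Thus $d_i\,m_i(Y)=|\RD(i)\otimes_\Gamma Y|$. Put
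\[
\delta(Y)=\sum_{i=1}^t m_i(Y)\,|\PD(i)|-|Y|.
\]
Tensor products are right exact, so every exact sequence $0\to Y'\to Y\to Y''\to0$ satisfies
\begin{equation}\label{sub}
\delta(Y)\leq\delta(Y')+\delta(Y'').
\end{equation}
Equality holds if the sequence splits, or if $\Tor_1^\Gamma(\RD(i),Y'')=0$ for all $i$.

\begin{lemma}\label{length}
For every $\Gamma$-module $Y$ we have $\delta(Y)\geq0$, with equality if and only if $Y\in\F(\PD)$.
\end{lemma}

\begin{proof}
Fix $i$ and put $W=Y/J_{i-1}Y$. Take a composition series $0=V_0\subset\dots\subset V_m=e_iW$ over $e_i\Gamma e_i$, where $m=m_i(Y)$. The submodules $\Gamma V_k$ form a chain from $0$ to $J_iY/J_{i-1}Y$. Any $v\in V_k\setminus V_{k-1}$ generates $\Gamma V_k$ modulo $\Gamma V_{k-1}$, and since $J_{i-1}W=0$,
\[
J_iNe_iv=\Gamma e_iNe_iv\subseteq\Gamma V_{k-1}.
\]
So $\Gamma V_k/\Gamma V_{k-1}$ is a quotient of $\PD(i)$. Letting $i$ vary, we obtain a filtration of $Y$ whose factors consist of $m_i(Y)$ quotients of $\PD(i)$ for each $i$. Hence $\delta(Y)\geq0$. If $\delta(Y)=0$, none of these quotients is proper, and $Y\in\F(\PD)$.

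For the converse, note that $m_j(\PD(j))=1$ and $m_i(\PD(j))=0$ for $i\neq j$. This follows from \eqref{basic} if $i\leq j$, and from $J_{i-1}\PD(j)=\PD(j)$ if $i>j$. Thus $\delta(\PD(j))=0$, and \eqref{sub} gives $\delta\leq0$ on $\F(\PD)$.
\end{proof}

\begin{proposition}\label{known}
For a basic algebra $\Gamma$ we have:
\begin{itemize}
\item[(a)] $\F(\PD)$ is closed under direct summands and kernels of epimorphisms.
\item[(b)] If ${}_\Gamma\Gamma\in\F(\PD)$, then $(\Gamma^{op},\leq^{op})$ is standardly stratified.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Closure under summands follows from Lemma \ref{length}, as $\delta$ is non-negative and additive on direct sums. By the definitions of $\PD(j)$ and $\RD(i)$, the group $\Tor_1^\Gamma(\RD(i),\PD(j))$ embeds in each of
\[
\RD(i)\otimes_\Gamma J_jNe_j\qquad\text{and}\qquad e_iJ_{i-1}\otimes_\Gamma\PD(j).
\]
If $j<i$ the first is zero, since $J_j$ is idempotent and annihilates $\RD(i)$. If $j\geq i$ the second is zero, since $J_{i-1}$ is idempotent and annihilates $\PD(j)$. By \eqref{dev}, $\Tor^\Gamma_1(\RD(i),-)$ vanishes on $\F(\PD)$. So if $Y,Y''\in\F(\PD)$, then \eqref{sub} is an equality, and $\delta(Y')=0$.

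(b) The right module $B_i=J_i/J_{i-1}$ is generated by $B_ie_i$ and annihilated by $J_{i-1}$. Its projective cover therefore has the form $(e_i\Gamma)^{n_i}\to B_i$ and induces a surjection $\RD(i)^{n_i}\to B_i$. By \eqref{basic} we have $J_{i-1}e_i\subseteq J_iNe_i$, so
\[
n_id_i=|(B_i/B_iN)e_i|=|\Gamma e_i/J_iNe_i|=|\PD(i)|.
\]
Also $|\RD(i)|=d_i\,m_i(\Gamma)$. Since $\delta(\Gamma)=0$, we get
\[
|\Gamma|=\sum_i|B_i|\leq\sum_i n_i|\RD(i)|=\sum_i m_i(\Gamma)\,|\PD(i)|=|\Gamma|.
\]
Hence $B_i\simeq\RD(i)^{n_i}$ for all $i$. The module $\RD(i)$ has simple top, so by the Krull--Schmidt theorem each summand $e_jB_i$ of $B_i$ is a sum of copies of $\RD(i)$. These summands are the factors of the filtration $e_jJ_0\subseteq\dots\subseteq e_jJ_t=e_j\Gamma$. Thus every $e_j\Gamma$, and so every projective right module, lies in $\F(\RD)$.
\end{proof}

\section{Proper costratifying systems.}

\begin{defin}[{\cite[Definition 3.1]{MPV}}]\label{def}
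Let $\Psi=\{\Psi(i)\}_{i=1}^t$ and $\Q=\{Q(i)\}_{i=1}^t$ be families of $\Lambda$-modules, with each $Q(i)$ indecomposable, and let $\leq$ be a linear order on $\{1,\dots,t\}$. The triple $(\Psi,\Q,\leq)$ is a \emph{proper costratifying system of size $t$} if:
\begin{itemize}
\item[(a)] each $\End_\Lambda(\Psi(i))$ is a division ring;
\item[(b)] $\Hom_\Lambda(\Psi(i),\Psi(j))=0$ whenever $i<j$;
\item[(c)] there are exact sequences $0\to Z(i)\to Q(i)\xrightarrow{\beta_i}\Psi(i)\to0$ in which $Z(i)\in\F(\{\Psi(j):j\leq i\})$;
\item[(d)] $\Ext^1_\Lambda(Q(i),\Psi(j))=0$ for all $i,j$.
\end{itemize}
\end{defin}

Fix such a system, relabelled so that $\leq$ is the natural order. Put $Q=\bigoplus_iQ(i)$, $\Gamma=\End_\Lambda(Q)^{op}$ and $F=\Hom_\Lambda(Q,-)$. By (c) and (d), Proposition \ref{equiv} applies to $\C=\Psi$ and $M=Q$. In particular $F$ is exact on $\F(\Psi)$.

Let $e_i\in\Gamma$ be the primitive idempotent given by the projection onto $Q(i)$. Then $FQ(i)=\Gamma e_i$ and $e_iFX=\Hom_\Lambda(Q(i),X)$. The submodule of $FX$ generated by an element $f:Q(i)\to X$ is the image of $Ff$.

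\begin{lemma}\label{first}
Let $j\leq i$ and let $f:Q(j)\to\Psi(i)$ be non-zero. Then $j=i$, and $f$ generates the $\Gamma$-module $F\Psi(i)$.
\end{lemma}

\begin{proof}
By Definition \ref{def} (c), there is a filtration $0=X_0\subset\dots\subset X_s=Q(j)$ with factors among $\Psi(1),\dots,\Psi(j)$. Let $k$ be least with $f(X_k)\neq0$. Then $f$ induces a non-zero map $X_k/X_{k-1}\simeq\Psi(l)\to\Psi(i)$ with $l\leq j\leq i$. By Definition \ref{def} (b) and (a), $l=j=i$ and this map is an isomorphism. So
\[
0\to X_{k-1}\to X_k\xrightarrow{\,f\,}\Psi(i)\to0
\]
is an exact sequence in $\F(\Psi)$. Hence $Ff$ is already surjective on $FX_k$.
\end{proof}

\begin{proposition}\label{image}
The algebra $\Gamma$ is basic, and $F\Psi(i)\simeq\PD(i)$ for all $i$.
\end{proposition}

\begin{proof}
Put $Y=F\Psi(i)$. Then $0\neq\beta_i\in e_iY$, whereas $e_jY=0$ for $j<i$ by Lemma \ref{first}. So $\Gamma e_j\not\simeq\Gamma e_i$ for $j<i$, and $\Gamma$ is basic. By exactness of $F$, we have $Y\simeq\Gamma e_i/K$ with $K=FZ(i)$. As $Y\neq0$, we have $K\subseteq Ne_i$ and $NY\neq Y$. It remains to show that $K=J_iNe_i$.

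By Lemma \ref{first}, for $j\leq i$ every non-zero element of $e_jY$ generates $Y$, and so lies outside $NY$. Hence $J_iNY=0$, that is, $J_iNe_i\subseteq K$.

On the other hand, $K$ is filtered by the modules $F\Psi(j)$ with $j\leq i$. The half exact functor $(\Gamma/J_i)\otimes_\Gamma-$ vanishes on these, because $F\Psi(j)$ is a quotient of $\Gamma e_j$. By \eqref{dev} it vanishes on $K$, so $K=J_iK\subseteq J_iNe_i$.
\end{proof}

\section{The standardization theorem.}

The preceding results now give all of \cite[Theorem 4.3]{MPV}.

\begin{theorem}\label{main}
Let $\Lambda$ be an artin algebra with a proper costratifying system $(\Psi,\Q,\leq)$ of size $t$. Put $Q=\bigoplus_iQ(i)$, $\Gamma=\End_\Lambda(Q)^{op}$, $F=\Hom_\Lambda(Q,-)$ and $G=Q\otimes_\Gamma-$. Let $\PD$ be the family of proper standard $\Gamma$-modules for the projective modules $FQ(i)$ and the order $\leq^{op}$. Then:
\begin{itemize}
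\item[(a)] Each indecomposable projective $\Gamma$-module is isomorphic to exactly one $FQ(i)$. Thus $\Gamma$ is basic and $\rk K_0(\Gamma)=t$.
\item[(b)] $F$ restricts to an exact equivalence $\F(\Psi)\to\F(\PD)$, and $G$ restricts to a quasi-inverse.
\item[(c)] $F\Psi(i)\simeq\PD(i)$ for every $i$.
\item[(d)] $(\Gamma^{op},\leq^{op})$ is standardly stratified.
\item[(e)] $\add(Q)=\F(\Psi)\cap{}^{\perp_1}\F(\Psi)$.
\item[(f)] $\F(\PD)$ is resolving and closed under direct summands.
\end{itemize}
\end{theorem}

\begin{proof}
Since $FQ(i)=\Gamma e_i$, Proposition \ref{image} gives (a) and (c). Then (b) is Proposition \ref{equiv}. Each $Q(i)$ lies in $\F(\Psi)$, so each $\Gamma e_i$, and hence each projective $\Gamma$-module, lies in $\F(\PD)$. Thus (d) and (f) follow from Proposition \ref{known}.

For (e), a module in $\add(Q)$ is a direct sum of modules $Q(i)$, so it lies in $\F(\Psi)$. It lies in ${}^{\perp_1}\F(\Psi)$ by Definition \ref{def} (d) and \eqref{dev}. Conversely, let $X\in\F(\Psi)\cap{}^{\perp_1}\F(\Psi)$ and choose an exact sequence $0\to L\to\Gamma^n\to FX\to0$. By (f) its terms lie in $\F(\PD)$, where $G$ is exact by Proposition \ref{equiv}. We obtain an exact sequence $0\to GL\to Q^n\to X\to0$ with $GL\in\F(\Psi)$. It splits, so $X\in\add(Q)$.
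\end{proof}

\begin{remark}
Let $D$ be the usual duality. The modules $D\PD(i)$ are by definition the proper costandard modules of $(\Gamma^{op},\leq^{op})$. So $DF$ is a duality from $\F(\Psi)$ onto the category of modules with a proper costandard filtration over this standardly stratified algebra. This is the form in which the result is announced in the introduction of \cite{MPV}.
\end{remark}

\end{document}
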